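\documentclass[10pt,leqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\title[A Short Proof for the Full Primitive Equations]{A Short Proof of the Global Strong $L^p$ Well-Posedness of the Full Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, global strong solutions, analytic semigroups}

\begin{document}

\begin{abstract}
\noindent
Consider the forced, viscous primitive equations with temperature and salinity in a horizontally periodic layer with no-slip bottom. Hieber, Hussein and Kashiwabara proved that this system has a unique, global, strong solution for large data in $H^{2/p,p}$, $1<p<\infty$. We give a short proof of their theorem which quotes no result on the primitive equations. It uses neither the theory of the hydrostatic Stokes operator nor maximal regularity, and it needs no \textit{a priori} bound on time derivatives or in $L^\infty(H^2)$. It also admits somewhat rougher data and forces, and gives uniqueness in a larger class.
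\end{abstract}

\maketitle

\section{Introduction}

The ocean is much wider than it is deep, and models of its large scale motion therefore replace the vertical momentum equation by the hydrostatic balance. Together with the transport and diffusion of heat and salt, this gives the full primitive equations
\begin{align}\label{eq:prim}
\left\{
\begin{array}{rl}
\partial_t v + u \cdot \nabla v - \Delta v + \nabla_H \pi & = f,\\
\div u & = 0,\\
\partial_t \tau + u \cdot \nabla \tau - \Delta \tau & = g_{\tau},\\
\partial_t \sigma + u \cdot \nabla \sigma - \Delta \sigma & = g_{\sigma},\\
\partial_z \pi + 1- \beta_{\tau} (\tau-1) + \beta_{\sigma} (\sigma-1) & = 0
\end{array}\right.
\end{align}
in $\Omega\times(0,T)$, where $\Omega=G\times(-h,0)$ and $G=(0,1)^2$. The unknowns are the velocity $u=(v,w)$ with horizontal part $v=(v_1,v_2)$, the pressure $\pi$, the temperature $\tau$ and the salinity $\sigma$. The index $H$ refers to the horizontal variables $x,y$. We prescribe $(v,\tau,\sigma)=(a,b_\tau,b_\sigma)$ at $t=0$, periodicity in $x$ and $y$, and
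\begin{align}\label{eq:bc}
\left\{
\begin{array}{lllll}
\partial_z v = 0, & w= 0, & \partial_z \tau + \alpha \tau = 0, & \partial_z \sigma = 0 & \text{on } \Gamma_u=G\times\{0\},\\
v = 0, & w= 0, & \partial_z \tau = 0, & \partial_z \sigma = 0 & \text{on } \Gamma_b=G\times\{-h\}.
\end{array}\right.
\end{align}
The constants $h,\alpha,\beta_\tau,\beta_\sigma$ are positive.

Global weak solutions go back to Lions, Temam and Wang \cite{LTW}, and local strong solutions to Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR}. Cao and Titi \cite{CT} showed that strong solutions with large $H^1$ data are global; see also Kobelkov \cite{Kob}. The no-slip bottom was first treated by Kukavica and Ziane \cite{KZ}.

An $L^p$ theory for the velocity equation was developed by Hieber and Kashiwabara \cite{HK}. Hieber, Hussein and Kashiwabara \cite[Theorem 3.1]{HHK} extended it to \eqref{eq:prim} and to all $p\in(1,\infty)$. Their proof takes the resolvent estimates for the hydrostatic Stokes operator from \cite{HK}, and the $H^1$ bound for the velocity from \cite{HK,GHK}. It then determines the interpolation spaces of that operator, runs a coupled iteration, and derives bounds on the time derivatives and in $L^\infty(H^2)$.

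Parts of this argument have since been shortened in the isothermal case. Giga, Gries, Hieber, Hussein and Kashiwabara \cite{G17} observed that the hydrostatic Stokes operator is a lower order perturbation of the Laplacian. In \cite{G20} they replaced the $H^2$ bounds by an argument based on the $H^\infty$-calculus, weighted maximal regularity and a parameter trick. Recently, Kashiwabara \cite[Section 3.1]{Kas} showed for the unforced equation that the $L^4$ estimate for $v$ and the $L^2$ estimate for $\partial_z v$ close together, without the splitting of $v$ into vertical mean and fluctuation used in \cite{HK}. For other boundary conditions, $L^q$ estimates of the unsplit velocity appear in \cite{CLT,LT}.

The purpose of this note is to prove the theorem of \cite{HHK} in full from the classical theory of the Laplacian and of analytic semigroups. Three points make the proof short.

First, we give all unknowns the same order of differentiability, and we move the buoyancy and the linear part of the pressure into the generator. The system becomes one purely quadratic equation on a product of ordinary Lebesgue spaces, and a single contraction with a single time weight solves it.

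Secondly, a strong solution for one choice of exponents is a strong solution for every other choice that the forces allow. This follows from Sobolev's embedding. It carries us from $L^p$ to $L^2$ and also back again, so that no \textit{a priori} bound adapted to $L^p$ is needed.

Thirdly, the contraction shows that $\norm{U(t)}_{H^1}^2\norm{U(t)}_{H^2}^2$, where $U=(v,\tau,\sigma)$, cannot be integrable up to a blow-up time. Hence a bound in $L^\infty(H^1)\cap L^2(H^2)$ suffices, and the equations are never differentiated in time.

Several ingredients are borrowed. The perturbation is that of \cite{G17}, and the anisotropic product estimate is modeled on \cite{HK,HHK}. The contraction is the method of Fujita and Kato \cite{FK}, the uniqueness argument follows Brezis \cite{Bre}, and continuation by a blow-up rate is due to Leray \cite{Ler}. The raising of the exponent in finitely many steps is used for $p<2$ in \cite{HHK}. The key Step 2 of Lemma~\ref{lem:apriori} is the estimate of \cite[Section 3.1]{Kas}, which we prove in condensed form and with forces.

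Section 2 fixes the setting and lists the facts on the Laplacian that we quote, and Section 3 states the theorem. Section 4 contains the product and semigroup estimates, Section 5 the local theory, and Section 6 the \textit{a priori} bound and the end of the proof.

\section{Preliminaries}

As in \cite{HHK}, let $\overline v=\frac1h\int_{-h}^0v\,dz$, $\pi_s=\pi|_{z=-h}$ and
\[
w=-\int_{-h}^z\div_Hv\,d\xi,\qquad
\Pi(\tau,\sigma)=-\int_{-h}^z\nabla_H(\beta_\tau\tau-\beta_\sigma\sigma)\,d\xi .
\]
From now on $u=(v,w)$ is always formed from $v$ in this way. Then \eqref{eq:prim} and the boundary conditions for $w$ are equivalent to
\begin{align}\label{eq:PE}
\left\{
\begin{array}{rl}
\partial_t v + u \cdot \nabla v - \Delta v + \nabla_H \pi_s & = f+\Pi(\tau,\sigma),\\
\div_H \overline v & = 0,\\
\partial_t \tau + u \cdot \nabla \tau - \Delta \tau & = g_{\tau},\\
\partial_t \sigma + u \cdot \nabla \sigma - \Delta \sigma & = g_{\sigma}.
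\end{array}\right.
\end{align}

We identify $G$ with the two-dimensional torus, so that the Bessel potential spaces $H^{s,r}(\Omega)$ and $H^{s,r}(G)$ consist of periodic functions. They are written $H^{s,r}_{per}$ in \cite{HHK}. Functions on $G$ are regarded as functions on $\Omega$ which do not depend on $z$. We set $H^s=H^{s,2}$ and write $\norm{\cdot}_{r,s}$ for the norm of $L^r((-h,0);L^s(G))$. Constants $C$ depend only on $h,\alpha,\beta_\tau,\beta_\sigma$ and the exponents involved.

For $r\in(1,\infty)$ let $D^r_v\subset H^{2,r}(\Omega)^2$ and $D^r_\tau,D^r_\sigma\subset H^{2,r}(\Omega)$ be the closed subspaces defined by the conditions \eqref{eq:bc} on $v$, $\tau$ and $\sigma$. The manifold $\overline\Omega$ is diffeomorphic to the shell between two nested tori in $\R^3$. The theory of elliptic problems on smooth bounded domains therefore applies directly, and gives the following; see \cite[Section 4 and Theorem 5.2]{Ama} and \cite{See}.

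\begin{proposition}\label{prop:laplace}
Let $r\in(1,\infty)$.

\noindent a) With each of the domains $D^r_v$, $D^r_\tau$, $D^r_\sigma$, the Laplacian generates an analytic $C_0$-semigroup in $L^r$, and its graph norm is equivalent to the $H^{2,r}$ norm.

\noindent b) If $1/r<2\theta<1+1/r$, then complex interpolation gives
\[
[L^r,D^r_v]_\theta=\{v\in H^{2\theta,r}(\Omega)^2 : v|_{\Gamma_b}=0\},\qquad
[L^r,D^r_\tau]_\theta=[L^r,D^r_\sigma]_\theta=H^{2\theta,r}(\Omega).
\]
\end{proposition}

To describe the pressure, put
\[
Qv=\nabla_H\Delta_H^{-1}\div_H\overline v,\qquad P=1-Q,\qquad Bv=\tfrac1hQ(\partial_zv|_{\Gamma_b}).
\]
The operator $Q$ multiplies the $k$-th Fourier coefficient of $\overline v$ by $kk^T/\abs{k}^2$, and by $0$ if $k=0$. Since the Riesz transforms are bounded, $Q$ is a bounded projection in $L^r(\Omega)^2$. Its range is $\nabla_HH^{1,r}(G)$, and its kernel is
\[
L^r_{\overline\sigma}(\Omega)=\{v\in L^r(\Omega)^2 : \div_H\overline v=0\}.
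\]
Smooth fields are dense in this kernel because $P$ preserves smoothness, so it is the space denoted in the same way in \cite{HHK}. For $v\in D^r_v$ we have $\overline{\Delta v}=\Delta_H\overline v-\frac1h\partial_zv|_{\Gamma_b}$, and hence
\begin{align}\label{eq:QDelta}
Q\Delta v=\Delta_HQv-Bv .
\end{align}

\section{Main result}

\begin{theorem}[Global strong well-posedness]\label{thm:main}\mbox{}\\
Let $p\in(1,\infty)$ and $q_\tau,q_\sigma\in[\frac{2p}3,p]\cap(1,p]$. Suppose that, on every interval $[0,T]$, the forces $f$, $g_\tau$, $g_\sigma$ are H\"older continuous with values in $(L^p\cap L^2)(\Omega)^2$, $(L^{q_\tau}\cap L^2)(\Omega)$, $(L^{q_\sigma}\cap L^2)(\Omega)$, respectively.

\noindent a) Let
\[
a\in H^{2/p,p}(\Omega)^2\cap L^p_{\overline\sigma}(\Omega),\quad a|_{\Gamma_b}=0,\qquad
b_\tau\in H^{2/p,q_\tau}(\Omega),\qquad b_\sigma\in H^{2/p,q_\sigma}(\Omega).
\]
Then \eqref{eq:PE}, \eqref{eq:bc} has exactly one solution such that, with $J=(0,\infty)$,
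\begin{align}\label{eq:class}
\begin{aligned}
v&\in C^1(J;L^p_{\overline\sigma}(\Omega))\cap C(J;D^p_v),
&\pi_s&\in C(J;H^{1,p}(G)),\quad\textstyle\int_G\pi_s=0,\\
\tau&\in C^1(J;L^{q_\tau}(\Omega))\cap C(J;D^{q_\tau}_\tau),
&\sigma&\in C^1(J;L^{q_\sigma}(\Omega))\cap C(J;D^{q_\sigma}_\sigma),
\end{aligned}
\end{align}
and $(v,\tau,\sigma)(t)\to(a,b_\tau,b_\sigma)$ in $H^{2/p,p}\times H^{2/p,q_\tau}\times H^{2/p,q_\sigma}$ as $t\to0$.

\noindent b) If moreover $a\in D^p_v$, $b_\tau\in D^{q_\tau}_\tau$ and $b_\sigma\in D^{q_\sigma}_\sigma$, then \eqref{eq:class} holds with $J=[0,\infty)$.
\end{theorem}

\begin{remarks}
a) Theorem~\ref{thm:main} contains \cite[Theorem 3.1]{HHK}. There the forces are of class $H^{1,2}$ in time on every $(0,T)$, which implies H\"older continuity, and $b_\tau,b_\sigma$ lie in the smaller spaces $H^{2/q,q}$, $q=q_\tau,q_\sigma$. Such data are also attained in these stronger norms, see Remark~\ref{rem:trace}.

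\noindent b) The uniqueness proof in \cite{HHK} assumes that a weighted higher norm of the solution vanishes at $t=0$. No such condition is imposed here.

\noindent c) Decay at infinity is the subject of a separate theorem in \cite{HHK} and is not considered in this note.
\end{remarks}

\section{Interpolation Spaces}

We call a triple $\bq=(p,q_\tau,q_\sigma)$ as in Theorem~\ref{thm:main} \textit{admissible}. For $r\in(1,\infty)$ the triple $(r,r,r)$ is admissible, and we abbreviate it by $r$. With
\[
H^{s,\bq}=H^{s,p}(\Omega)^2\times H^{s,q_\tau}(\Omega)\times H^{s,q_\sigma}(\Omega),
\]
the unknown $U=(v,\tau,\sigma)$ will be measured in the four spaces
\begin{align*}
X&=H^{0,\bq}, & Z&=\{U\in H^{2/p,\bq}: v|_{\Gamma_b}=0\},\\
Y&=H^{1+1/p,\bq}, & D&=D^p_v\times D^{q_\tau}_\tau\times D^{q_\sigma}_\sigma .
\end{align*}
We write $X_\bq$, $Y_\bq$, and so on when the triple matters. Put $\mu=\frac12-\frac1{2p}\in(0,\frac12)$. Each entry $q$ of $\bq$ satisfies $1/q<2/p<1+1/q$, so Proposition~\ref{prop:laplace} gives $Z=[X,D]_{1-2\mu}$. In particular, $D$ is dense in $Z$. The interpolation inequality for Bessel potential spaces gives
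\begin{align}\label{eq:interp}
\norm{W}_Y\le C\norm{W}_X^{\mu}\norm{W}_D^{1-\mu},\qquad
\norm{W}_Y\le C\norm{W}_Z^{1/2}\norm{W}_D^{1/2},\qquad W\in D.
\end{align}
For $U=(v,\tau,\sigma)$ and $\tilde U=(\tilde v,\tilde\tau,\tilde\sigma)$ define
\begin{align*}
AU&=\big(\Delta v+Bv+P\Pi(\tau,\sigma),\ \Delta\tau,\ \Delta\sigma\big),\\
N(U,\tilde U)&=-\big(P(u\cdot\nabla\tilde v),\ u\cdot\nabla\tilde\tau,\ u\cdot\nabla\tilde\sigma\big).
\end{align*}

\begin{lemma}\label{lem:product}
For $U,\tilde U\in Y$ we have
\[
\norm{(u\cdot\nabla\tilde v,u\cdot\nabla\tilde\tau,u\cdot\nabla\tilde\sigma)}_X\le C\norm{U}_Y\norm{\tilde U}_Y,\qquad
\norm{\Pi(\tau,\sigma)}_{L^p}\le C\norm{U}_Y .
\]
In particular, $N\colon Y\times Y\to X$ is bilinear and bounded.
\end{lemma}

\begin{proof}
Let $q$ be an entry of $\bq$ and define $s$ by $\frac1s=\frac1q-\frac1{2p}$. Then $p\le s\le 2p$. Interpolation between the orders $0$ and $1$ gives $H^{1/p,q}(\Omega)\hookrightarrow L^q((-h,0);H^{1/p,q}(G))$, and $H^{1/p,q}(G)\hookrightarrow L^s(G)$ by Sobolev's embedding. Thus
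\[
\norm{\phi}_{q,s}+\norm{\nabla\phi}_{q,s}\le C\norm{\phi}_{H^{1+1/p,q}}.
\]
Since $s\ge p$, this proves the bound for $\Pi$. For $q=p$ we have $s=2p$, and integration in $z$ gives $\norm{u}_{\infty,2p}\le C(\norm{v}_{p,2p}+\norm{\nabla v}_{p,2p})\le C\norm{U}_Y$. It remains to use H\"older's inequality $\norm{u\cdot\nabla\phi}_{L^q}\le\norm{u}_{\infty,2p}\norm{\nabla\phi}_{q,s}$.
\end{proof}

\begin{lemma}\label{lem:semigroup}
The operator $A$ with domain $D$ generates an analytic $C_0$-semigroup on $X$, which is strongly continuous on $Z$. For $0<t\le1$ and $W\in D$,
\begin{align*}
\norm{e^{tA}}_{X\to Y}&\le Ct^{\mu-1}, & \norm{e^{tA}}_{X\to Z}&\le Ct^{2\mu-1},\\
\norm{e^{tA}}_{Z\to Y}&\le Ct^{-\mu}, & \norm{e^{tA}W}_Y&\le C\norm{W}_Z^{1/2}\norm{W}_D^{1/2}.
\end{align*}
If $1<r\le\min\bq$, then the semigroup on $X_\bq$ is the restriction of the one on $X_r$.
\end{lemma}

\begin{proof}
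By the trace theorem and Lemma~\ref{lem:product}, $A-\Delta$ is bounded from $H^{s,\bq}$ to $X$ for $1+1/p<s<2$. It thus has relative bound zero with respect to $\Delta$, and such perturbations preserve the generation of analytic semigroups \cite[Proposition 2.4.1]{Lun}. Hence, for $0<t\le 1$,
\[
\norm{e^{tA}}_{X\to X}+\norm{e^{tA}}_{D\to D}+t\norm{e^{tA}}_{X\to D}\le C .
\]
By interpolation, $e^{tA}$ is strongly continuous on $Z$, and
\[
\norm{e^{tA}}_{Z\to Z}+t^{1-2\mu}\norm{e^{tA}}_{X\to Z}+t^{2\mu}\norm{e^{tA}}_{Z\to D}\le C.
\]
The estimates in $Y$ now follow from \eqref{eq:interp}. The last claim holds because $X_\bq\hookrightarrow X_r$, $D_\bq\subset D_r$, and the Cauchy problem in $X_r$ is uniquely solvable.
\end{proof}

\section{Local Strong Solutions}

Let $F=(Pf,g_\tau,g_\sigma)$. In this section $\bq$ is admissible and $F\colon[0,\infty)\to X$ is H\"older continuous on bounded intervals. We study
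\begin{align}\label{eq:abstract}
U'=AU+N(U,U)+F .
\end{align}
A \textit{strong solution} on an interval $J$ is a solution in $C^1(J;X)\cap C(J;D)$. A strong solution on $(0,T)$ has the \textit{initial value} $U_0$ if $U(t)\to U_0$ in $Z$ as $t\to0$. The constraint $\div_H\overline v=0$ is not built into the spaces, but it propagates.

\begin{lemma}\label{lem:equiv}
Let $U_0=(a,b_\tau,b_\sigma)\in Z$ with $Qa=0$. The strong solutions of \eqref{eq:abstract} with initial value $U_0$ are exactly the solutions of \eqref{eq:PE}, \eqref{eq:bc} in the class \eqref{eq:class} with this initial value. The pressure is given by
\begin{align}\label{eq:pressure}
\nabla_H\pi_s=Q\big(f+\Pi(\tau,\sigma)-u\cdot\nabla v\big)-Bv .
\end{align}
\end{lemma}

\begin{proof}
Apply $Q$ to the first component of \eqref{eq:abstract}. By \eqref{eq:QDelta} we get $\partial_tQv=\Delta_HQv$. Each Fourier coefficient of $Qv$ thus solves a homogeneous linear ordinary differential equation with initial value zero, so $Qv=0$. If $\pi_s$ is defined by \eqref{eq:pressure}, then \eqref{eq:abstract} turns into \eqref{eq:PE}, and Lemma~\ref{lem:product} gives the continuity of $\pi_s$. Conversely, applying $P$ and $Q$ to the first line of \eqref{eq:PE} and using \eqref{eq:QDelta} gives \eqref{eq:abstract} and \eqref{eq:pressure}.
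\end{proof}

Write $(\mathcal KR)(t)=\int_0^te^{(t-s)A}R(s)\,ds$. We use two standard properties of the function $V(t)=e^{tA}V_0+\mathcal KR(t)$, where $V_0\in X$; see \cite[Proposition 4.2.1 and Theorem 4.3.1]{Lun}. The first one uses the first inequality in \eqref{eq:interp}.
\begin{itemize}
\item[(i)] If $R\in L^\infty((0,T);X)$, then $V\colon[\varepsilon,T]\to Y$ is H\"older continuous.
\item[(ii)] If $R\colon[0,T]\to X$ is H\"older continuous, then $V'=AV+R$, and $V$ belongs to $C^1([\varepsilon,T];X)\cap C([\varepsilon,T];D)$.
\end{itemize}
Both hold for every $\varepsilon>0$, and for $\varepsilon=0$ if $V_0\in D$. A \textit{mild solution} is a function $U\in C((0,T];Y)$ with $N(U,U)\in L^1((0,T);X)$ and
\[
U(t)=e^{tA}U_0+\mathcal K\big(N(U,U)+F\big)(t).
\]
A mild solution restarted at a later time is again mild, and a strong solution restarted at an interior time is mild.

\begin{lemma}\label{lem:mild}
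A mild solution is strong on $(0,T]$. If it is bounded in $Y$ and $U_0\in D$, then it is strong on $[0,T]$.
\end{lemma}

\begin{proof}
On $[\varepsilon,T]$ the function $R=N(U,U)+F$ is bounded in $X$. By (i), $U$ is H\"older continuous in $Y$ on $[2\varepsilon,T]$, hence so is $R$ in $X$, and (ii) applies. In the second case we may take $\varepsilon=0$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $U_0\in Z$.

\noindent a) For some $T>0$ there is a strong solution on $(0,T)$ with initial value $U_0$.

\noindent b) If $U_0\in D$, then this solution is strong on $[0,T)$. Moreover, there is $c>0$, independent of $U_0$ and $F$, such that one may take any $T\le1$ with
\[
T^\mu\Big(\norm{U_0}_Z^{1/2}\norm{U_0}_D^{1/2}+\sup_{[0,T]}\norm{F}_X\Big)\le c .
\]

\noindent c) Two strong solutions with initial value $U_0$ agree as long as both exist.
\end{proposition}

\begin{proof}
\textit{Step 1: Existence.} For $T\le1$ let $S_T$ be the Banach space of all $U\in C((0,T];Y)$ for which $\norm{U}_{S_T}=\sup_{0<t\le T}t^\mu\norm{U(t)}_Y$ is finite. Since $\int_0^t(t-s)^{\mu-1}s^{-2\mu}\,ds=Ct^{-\mu}$, Lemmas~\ref{lem:product} and \ref{lem:semigroup} give
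\begin{align}\label{eq:bilinear}
\norm{\mathcal KN(U,\tilde U)}_{S_T}\le C_0\norm{U}_{S_T}\norm{\tilde U}_{S_T},
\end{align}
where continuity in $t$ follows from (i). The function $L(t)=e^{tA}U_0+\mathcal KF(t)$ satisfies, for every $W\in D$,
\begin{align}\label{eq:linear}
\norm{L}_{S_T}\le C\norm{U_0-W}_Z+CT^\mu\Big(\norm{W}_Z^{1/2}\norm{W}_D^{1/2}+\sup_{[0,T]}\norm{F}_X\Big).
\end{align}
As $D$ is dense in $Z$, we have $\norm{L}_{S_T}\to0$ for $T\to0$.

Let $\delta=1/(8C_0)$ and choose $T$ with $\norm{L}_{S_T}\le\delta$. By \eqref{eq:bilinear}, the map $U\mapsto L+\mathcal KN(U,U)$ sends the closed ball of radius $2\delta$ in $S_T$ into itself and has Lipschitz constant $\frac12$ there. Its fixed point $U$ is a strong solution by Lemma~\ref{lem:mild}. Again by \eqref{eq:bilinear},
\begin{align}\label{eq:small}
\norm{U}_{S_t}\le2\norm{L}_{S_t},\qquad 0<t\le T.
\end{align}
Since $\int_0^t(t-s)^{2\mu-1}s^{-2\mu}\,ds$ does not depend on $t$, we obtain
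\[
\norm{U(t)-e^{tA}U_0}_Z\le C\norm{U}_{S_t}^2+Ct^{2\mu}\sup_{[0,T]}\norm{F}_X\to0\qquad(t\to0).
\]
This proves a).

If $U_0\in D$, take $W=U_0$ in \eqref{eq:linear}. This gives the condition on $T$ in b). Together with \eqref{eq:small} it also shows that $U$ is bounded in $Y$, so Lemma~\ref{lem:mild} completes the proof of b).

\textit{Step 2: Uniqueness.} Let $V$ be a strong solution on $(0,T')$ with initial value $U_0$. Choose $T<T'$ with $\norm{L}_{S_T}<\delta$, and let $U$ be the fixed point from Step 1. For small $\varepsilon>0$, the function $V_\varepsilon=V(\varepsilon+\cdot)$ satisfies $V_\varepsilon=L_\varepsilon+\mathcal KN(V_\varepsilon,V_\varepsilon)$, where $L_\varepsilon$ is formed with $V(\varepsilon)$ and $F(\varepsilon+\cdot)$. By \eqref{eq:linear} with $W=0$, applied to the difference, $L_\varepsilon\to L$ in $S_T$. So we may assume $\norm{L_\varepsilon}_{S_T}\le\delta$.

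The function $k(t)=\norm{V_\varepsilon}_{S_t}$ is continuous, tends to $0$ as $t\to 0$, and satisfies $k\le\delta+C_0k^2$. It therefore never reaches $2\delta$. Now \eqref{eq:bilinear} gives $\norm{V_\varepsilon-U}_{S_T}\le2\norm{L_\varepsilon-L}_{S_T}\to0$, that is, $V=U$ on $(0,T]$. Restarting at the last time up to which two solutions agree proves c).
\end{proof}

\begin{lemma}[Change of exponents]\label{lem:exponents}
Let $F$ be H\"older continuous on bounded intervals both in $X_\bq$ and in $X_2$. A strong solution on an open interval $J$ for one of the triples $\bq$ and $2$ is also a strong solution on $J$ for the other.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:semigroup}, the integral equation does not depend on the triple. Lemma~\ref{lem:mild} therefore shows:
\begin{itemize}
\item[$(*)$] If $\br$ is admissible, $U\in C(J;Y_\br)$ and $F$ is H\"older continuous in $X_\br$, then $U$ is a strong solution for $\br$.
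\end{itemize}
Let $m=\max\{2,\min\bq\}$. Then $F$ is H\"older continuous in $X_\rho$ for all $\rho\le m$. By Sobolev's embedding,
\begin{align}\label{eq:sobolev}
H^{2,r}(\Omega)\hookrightarrow H^{1+1/\rho,\rho}(\Omega)\qquad\text{if}\quad 1-\tfrac1\rho\le\tfrac32\big(1-\tfrac1r\big).
\end{align}
Initially $U\in C(J;D_r)$ with $r=\min\{2,\min\bq\}>1$. Using \eqref{eq:sobolev} and $(*)$, we can multiply $1-1/r$ by $3/2$ repeatedly, stopping at $r=m$. So $U\in C(J;D_m)$ after finitely many steps. Since $m\ge2$ and $p\le 3m/2$, the condition in \eqref{eq:sobolev} holds for $r=m$ with both $\rho=2$ and $\rho=p$. Hence $U\in C(J;Y_2\cap Y_\bq)$, and $(*)$ gives the claim.
\end{proof}

\begin{remark}\label{rem:trace}
The following supplement is not used in the proof of Theorem~\ref{thm:main}. If $b_\tau\in H^{2/q,q}$ with $q=q_\tau$, then $\tau(t)\to b_\tau$ in $H^{2/q,q}$, and likewise for $\sigma$.

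To see this, let $\nu=\frac12-\frac1{2q}\le\mu$. Arguing as in Lemma~\ref{lem:product}, then interpolating between $Z$ and $Y$ and using \eqref{eq:small}, we get
\[
\norm{u(t)}_{\infty,2q}\le C\norm{v(t)}_{H^{1+2/p-1/q,p}}\le C\norm{U(t)}_Z^{1-\nu/\mu}\norm{U(t)}_Y^{\nu/\mu}=o(t^{-\nu}).
\]
Hence $\norm{u\cdot\nabla\phi}_{L^q}\le o(t^{-\nu})\norm{\phi}_{H^{1+1/q,q}}$. By Lemma~\ref{lem:semigroup} for the triples $q$ and $\bq$, the affine map
\[
\phi\mapsto e^{t\Delta}b_\tau+\int_0^te^{(t-s)\Delta}(g_\tau-u\cdot\nabla\phi)\,ds
\]
is, for small $T$, a contraction both for the norm $\sup t^\nu\norm{\phi}_{H^{1+1/q,q}}$ and for the weaker norm $\sup t^\mu\norm{\phi}_{H^{1+1/p,q}}$. Its fixed point $\tau$ thus has finite stronger norm. So $\norm{u\cdot\nabla\tau}_{L^q}=o(t^{-2\nu})$, and the claim follows as in Step 1 of Proposition~\ref{prop:local}.
\end{remark}

\section{Global Well-Posedness}

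In this section $\norm{\cdot}$ is the norm of $L^2(\Omega)$, and $v_z=\partial_zv$.

\subsection{A priori estimates in $L^2$}

\begin{lemma}\label{lem:apriori}
Let $T<\infty$ and let $f,g_\tau,g_\sigma$ be continuous on $[0,T]$ with values in $L^2$. If $U\in C^1([0,T);X_2)\cap C([0,T);D_2)$ solves \eqref{eq:PE}, then
\[
U\in L^\infty((0,T);H^1)\cap L^2((0,T);H^2).
\]
\end{lemma}

\begin{proof}
The assumed regularity justifies all computations below. The field $u\in H^1$ is divergence free with $w=0$ on $\Gamma_u\cup\Gamma_b$, so $\int_\Omega u\cdot\nabla\psi=0$ for $\psi\in H^1$. As $H^2\hookrightarrow L^\infty$, this applies to $\psi=\abs{v}^2,\abs{v}^4,\tau^2,\sigma^2$. The identity $\frac{d}{dt}\norm{v_z}^2=-2\int_\Omega\partial_tv\cdot v_{zz}$ follows by dividing
\[
\norm{v_z(t)}^2-\norm{v_z(s)}^2=-\int_\Omega(v(t)-v(s))\cdot(v_{zz}(t)+v_{zz}(s))
\]
by $t-s$, and the same argument works with $\Delta$ in place of $\partial_z^2$. Finally, $\int_\Omega\Delta v\cdot v_{zz}=\norm{\nabla v_z}^2$, as one sees by Fourier expansion in $x,y$.

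\medskip\noindent
\textit{Step 1: Energy.} Testing the equation for $\tau$ with $\tau$ gives
\[
\tfrac12\tfrac{d}{dt}\norm{\tau}^2+\norm{\nabla\tau}^2\le\norm{g_\tau}\norm{\tau},
\]
and similarly for $\sigma$. Thus $\tau,\sigma\in L^\infty(L^2)\cap L^2(H^1)$ on $(0,T)$, and $f_*:=f+\Pi(\tau,\sigma)\in L^2(L^2)$. When the equation for $v$ is tested with $v$, the pressure drops out because $\div_H\overline v=0$. So $v\in L^\infty(L^2)\cap L^2(H^1)$ as well, and
\[
\ell:=\norm{v}_{H^1}+\norm{f_*}\in L^2(0,T).
\]

\noindent
\textit{Step 2: The vertical derivative and the pressure.} Set
\[
M=\big\lVert\,\abs{v}\abs{\nabla v}\,\big\rVert,\qquad \Lambda=\norm{\nabla v_z}.
\]
Integration by parts in $z$ gives $\overline{wv_z}=\overline{(\div_Hv)v}$, so $\norm{Q(u\cdot\nabla v)}\le CM$. Since $v_z=0$ on $\Gamma_u$, we have $\norm{v_z}_{L^2(\Gamma_b)}^2\le2\norm{v_z}\norm{v_{zz}}\le2\ell\Lambda$. By \eqref{eq:pressure},
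\begin{align}\label{eq:p}
\norm{\nabla_H\pi_s}\le C\big(M+\ell+\sqrt{\ell\Lambda}\big).
\end{align}

Test the equation for $v$ with $-v_{zz}$. We have $\norm{v\cdot\nabla_Hv}\le M$ and
\[
\int_\Omega wv_z\cdot v_{zz}=\frac12\int_\Omega(\div_Hv)\abs{v_z}^2=-\int_\Omega(v\cdot\nabla_Hv_z)\cdot v_z ,
\]
which is at most $M\Lambda$ in modulus. Hence
\[
\tfrac12\tfrac{d}{dt}\norm{v_z}^2+\Lambda^2\le(2M+\ell+\norm{\nabla_H\pi_s})\Lambda .
\]
By \eqref{eq:p} and Young's inequality, there is a constant $K$ with
\begin{align}\label{eq:vz}
\tfrac12\tfrac{d}{dt}\norm{v_z}^2+\tfrac12\Lambda^2\le K(M^2+\ell^2).
\end{align}

Next, test with $\abs{v}^2v$. The pressure does not depend on $z$, so we may apply the two-dimensional embedding $W^{1,1}(G)\hookrightarrow L^2(G)$ to $\abs{v}^3$ on each horizontal plane:
\[
\int_\Omega\abs{\nabla_H\pi_s}\abs{v}^3\le C\norm{\nabla_H\pi_s}\int_\Omega\abs{v}^2(\abs{v}+\abs{\nabla_Hv})\le C\norm{\nabla_H\pi_s}\,\ell\,\norm{v}_{L^4}^2 .
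\]
As $\abs{v}^2$ vanishes on $\Gamma_b$, Sobolev's inequality gives
\[
\int_\Omega\abs{f_*}\abs{v}^3\le\ell\,\norm{\abs{v}^2}_{L^6}\norm{v}_{L^3}\le C\ell M\norm{v}_{L^4}.
\]
Using $-\int_\Omega\Delta v\cdot\abs{v}^2v\ge M^2$ and \eqref{eq:p}, we arrive at
\begin{align}\label{eq:L4}
\tfrac14\tfrac{d}{dt}\norm{v}_{L^4}^4+M^2\le C(M+\Lambda+\ell)\,\ell\,\big(1+\norm{v}_{L^4}^2\big).
\end{align}

Add $K+1$ times \eqref{eq:L4} to \eqref{eq:vz}. For $E=1+\frac12\norm{v_z}^2+\frac{K+1}4\norm{v}_{L^4}^4$, Young's inequality yields
\[
E'+\tfrac14\Lambda^2+\tfrac12M^2\le C\ell^2E .
\]
By Gronwall's lemma, $E$ is bounded and $\Lambda,M\in L^2(0,T)$. Therefore $v_z\in L^\infty(L^2)\cap L^2(H^1)$, and $\nabla_H\pi_s\in L^2(L^2)$ by \eqref{eq:p}.

\medskip\noindent
\textit{Step 3: The gradient.} Each $\phi\in\{v,\tau,\sigma\}$ now solves $\partial_t\phi-\Delta\phi=R-u\cdot\nabla\phi$ with some $R\in L^2(L^2)$. Integration in $z$ from $\Gamma_b$ gives $\norm{v}_{\infty,4}\le C\norm{v_z}_{2,4}$ and $\norm{w}_{\infty,4}\le C\norm{\nabla_Hv}_{2,4}$. By H\"older's inequality,
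\[
\norm{u\cdot\nabla\phi}\le Ck\norm{\nabla\phi}_{2,4},\qquad\text{where}\quad
k=\begin{cases}\norm{v_z}_{2,4},&\phi=v,\\ \norm{\nabla v}_{2,4},&\phi=\tau,\sigma.\end{cases}
\]
Ladyzhenskaya's inequality on $G$, integrated in $z$, reads
\begin{align}\label{eq:lady}
\norm{\psi}_{2,4}^2\le C\norm{\psi}\norm{\psi}_{H^1}.
\end{align}
Let $y=-\int_\Omega\phi\cdot\Delta\phi$. This equals $\norm{\nabla\phi}^2$, plus $\alpha\norm{\tau}^2_{L^2(\Gamma_u)}$ if $\phi=\tau$. Testing with $-\Delta\phi$ gives
\[
y'+\norm{\Delta\phi}^2\le\norm{R-u\cdot\nabla\phi}^2\le2\norm{R}^2+Ck^2\norm{\phi}_{H^1}\norm{\phi}_{H^2}.
\]
Since $\norm{\phi}_{H^2}\le C(\norm{\Delta\phi}+\norm{\phi})$, it follows that
\[
y'+\tfrac12\norm{\Delta\phi}^2\le2\norm{R}^2+C(1+k^4)(y+\norm{\phi}^2).
\]
By Step 1 and Gronwall's lemma, $\phi\in L^\infty(H^1)\cap L^2(H^2)$ provided that $k\in L^4(0,T)$. For $\phi=v$ this condition holds by \eqref{eq:lady} and Step 2. For $\phi=\tau,\sigma$ it then holds by \eqref{eq:lady} and the bound just obtained for $v$.
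\end{proof}

\subsection{Strong Global Well-Posedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $U_0=(a,b_\tau,b_\sigma)\in Z_\bq$ and $Qa=0$, and $F$ is H\"older continuous on bounded intervals in $X_\bq$ and in $X_2$. Proposition~\ref{prop:local} gives a unique strong solution $U$ with initial value $U_0$ on a maximal interval $(0,T^*)$. In case b) it is strong on $[0,T^*)$. By Lemma~\ref{lem:equiv}, it remains only to show that $T^*=\infty$.

Suppose that $T^*<\infty$. By Lemma~\ref{lem:exponents}, $U$ is a strong solution for the triple $2$ on $(0,T^*)$. Lemma~\ref{lem:apriori}, applied on $[T^*/2,T^*)$, shows that $\norm{U}_{H^1}^2\norm{U}_{H^2}^2$ is integrable near $T^*$. Since $1/(T^*-t)$ is not, there are times $t_n\uparrow T^*$ with
\[
(T^*-t_n)\norm{U(t_n)}_{H^1}^2\norm{U(t_n)}_{H^2}^2\to0 .
\]
For the triple $2$ we have $\mu=1/4$, and $Z$ and $D$ carry the norms of $H^1$ and $H^2$. For large $n$, Proposition~\ref{prop:local} b) therefore gives a strong solution for this triple which starts from $U(t_n)$ at time $t_n$ and exists for a time $2(T^*-t_n)$. By Proposition~\ref{prop:local} c) it extends $U$ beyond $T^*$. By Lemma~\ref{lem:exponents} the extension is a strong solution for $\bq$ as well. This contradicts the maximality of $T^*$.
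\end{proof}

\begin{thebibliography}{99}

\bibitem{Ama} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: \textit{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner-Texte Math. 133, Teubner, 1993, 9--126.

\bibitem{Bre} H. Brezis, Remarks on the preceding paper by M. Ben-Artzi ``Global solutions of two-dimensional Navier--Stokes and Euler equations''. \textit{Arch. Rational Mech. Anal.} 128 (1994), 359--360.

\bibitem{CLT} C. Cao, J. Li and E. S. Titi, Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion. \textit{Comm. Pure Appl. Math.} 69 (2016), 1492--1531.

\bibitem{CT} C. Cao and E. S. Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. \textit{Ann. of Math.} 166 (2007), 245--267.

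\bibitem{FK} H. Fujita and T. Kato, On the Navier--Stokes initial value problem. I. \textit{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{GHK} G. P. Galdi, M. Hieber and T. Kashiwabara, Strong time-periodic solutions to the 3D primitive equations subject to arbitrary large forces. \textit{Nonlinearity} 30 (2017), 3979--3992.

\bibitem{G17} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, Bounded $H^\infty$-calculus for the hydrostatic Stokes operator on $L^p$-spaces and applications. \textit{Proc. Amer. Math. Soc.} 145 (2017), 3865--3876.

\bibitem{G20} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, Analyticity of solutions to the primitive equations. \textit{Math. Nachr.} 293 (2020), 284--304.

\bibitem{GMR} F. Guill\'en-Gonz\'alez, N. Masmoudi and M. A. Rodr\'iguez-Bellido, Anisotropic estimates and strong solutions of the primitive equations. \textit{Differential Integral Equations} 14 (2001), 1381--1408.

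\bibitem{HHK} M. Hieber, A. Hussein and T. Kashiwabara, Global strong $L^p$ well-posedness of the 3D primitive equations with heat and salinity diffusion. \textit{J. Differential Equations} 261 (2016), 6950--6981.

\bibitem{HK} M. Hieber and T. Kashiwabara, Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces. \textit{Arch. Ration. Mech. Anal.} 221 (2016), 1077--1115.

\bibitem{Kas} T. Kashiwabara, Single exponential $H^1$-upper bounds for the primitive equations. Preprint, 2026, arXiv:2601.09183.

\bibitem{Kob} G. M. Kobelkov, Existence of a solution ``in the large'' for ocean dynamics equations. \textit{J. Math. Fluid Mech.} 9 (2007), 588--610.

\bibitem{KZ} I. Kukavica and M. Ziane, On the regularity of the primitive equations of the ocean. \textit{Nonlinearity} 20 (2007), 2739--2753.

\bibitem{Ler} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace. \textit{Acta Math.} 63 (1934), 193--248.

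\bibitem{LT} J. Li and E. S. Titi, The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation. \textit{J. Math. Pures Appl.} 124 (2019), 30--58.

\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, On the equations of the large-scale ocean. \textit{Nonlinearity} 5 (1992), 1007--1053.

\bibitem{Lun} A. Lunardi, \textit{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{See} R. Seeley, Interpolation in $L^p$ with boundary conditions. \textit{Studia Math.} 44 (1972), 47--60.

\end{thebibliography}

\end{document}
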